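# Intrinsic subspaces of flag geometries of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Löwe related the intrinsic subspaces of the geometry of a 3-graded Lie algebra to inner ideals. For semisimple Lie algebras in characteristic zero, we extend this correspondence to gradings of every depth and classify all intrinsic subspaces. Apart from three explicit families, they are the shadows in the sense of Tits. We also answer a question of Bertram and Löwe by showing that all intrinsic subspaces of varieties of flags of any length are standard. Finally, for 3-gradings over rings, we remove the "friendliness" hypothesis from their theorem on inner ideals.

## 1. Introduction

### Setting

Let $K$ be a field of characteristic $0$. Let $\mathfrak g=\mathfrak g_{-d}\oplus\dots\oplus\mathfrak g_d$ be a finite-dimensional semisimple $\mathbb Z$-graded Lie algebra over $K$, of *depth* $d$. Put
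$$\mathfrak n=\mathfrak g_{>0},\qquad \mathfrak u=\mathfrak g_{<0},\qquad \mathfrak p=\mathfrak g_0\oplus\mathfrak u .$$
Let $G$ be the adjoint group and $P=L\ltimes U$ the parabolic subgroup with Lie algebra $\mathfrak g_0\oplus\mathfrak u$. Let $X=G/P$, with base point $o$. Each $g\in G(K)$ gives a chart
$$\varphi_g:\mathfrak n\to X,\qquad v\mapsto g\exp(v)\,o,$$
whose image is a big cell $C_g$. These charts are the linear parts of the linear pair geometry of $\mathfrak g$ [BL, Ch]. A subset $S\subset X(K)$ is an **intrinsic subspace** [BL, 2.2] if $\varphi_g^{-1}(S)$ is a linear subspace of $\mathfrak n$ whenever $go\in S$.

### Previous results

Bertram and Löwe [BL, Theorem 5.6] treat depth one. There they relate intrinsic subspaces to inner ideals of the Jordan pair $(\mathfrak g_1,\mathfrak g_{-1})$. They classify the intrinsic subspaces of Grassmannians and symplectic Lagrangian Grassmannians (Theorems 3.11 and 4.5). For flags of length $k>2$ they construct "standard" intrinsic subspaces (Theorem 3.8), and after Theorem 3.11 they leave open whether there are others. Related classifications in depth one are those of inner ideals [Mc] and of invariantly geodesic submanifolds [Ts].

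Chenal [Ch] constructed the geometry in every depth. I know of no previous characterization or classification of its intrinsic subspaces beyond depth one.

Shadows have been characterized in other ways: by inner ideals of modules and Lie algebras [Fa, Co], and in most cases by their homology classes [HM, R]. Exceptional behaviour at short roots is familiar from the latter work and from [LM]. None of these results is used below.

### New results

Let $\pi:\mathfrak g\to\mathfrak n$ and $\rho:\mathfrak g\to\mathfrak p$ be the projections. The group $P$ acts on $\mathfrak n\cong\mathfrak g/\mathfrak p$ by $p\cdot x=\pi\operatorname{Ad}(p)x$. For $y\in\mathfrak u$ define a commutative product on $\mathfrak n$ by
$$x*_yz=\pi\big([\rho[x,y],z]+[\rho[z,y],x]\big).$$
Consider the following conditions on a subspace $I\subset\mathfrak n$, for all $v,x,z\in I$ and $y\in\mathfrak u$:

- **(I1)** $x*_yz\in I$;
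- **(I2)** $[v,x*_yz]-[v,x]*_yz-x*_y[v,z]\in I$;
- **(I3)** $[v,[v,x]]\in I$.

Call $I$ a **higher inner ideal** if $p\cdot I$ satisfies (I1)–(I3) for every $p\in P(K)$. In depth one, $x*_yz=2[[x,y],z]$, conditions (I2) and (I3) are vacuous, and $U$ acts trivially on $\mathfrak n$. So in depth one these are exactly the inner ideals.

Write $Z_I$ for the Zariski closure of $\exp(I)o$.

**Theorem 1.** *The map $I\mapsto Z_I(K)$ is a bijection from the higher inner ideals onto the intrinsic subspaces containing $o$. Its inverse is $S\mapsto\varphi_1^{-1}(S)$.*

Over $\bar K$, choose a maximal torus $T\subset L$ and a set $\Delta$ of simple roots of nonnegative degree. Those of positive degree are called *marked*. For $J\subset\Delta$ let $M_J$ be the corresponding Levi subgroup and put $X_J=M_Jo$. A **shadow** is a $G$-translate of some $X_J$.

A connected subdiagram $D\subset\Delta$ is **exceptional** if it contains a double bond and its only marked node is its end node on the short side. In Bourbaki's numbering there are three types. For each we specify a class of subvarieties $Y\subset X_D$.

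| $D$ and its marked node | $X_D$ | $Y$ |
|---|---|---|
| $(C_m,\alpha_1)$, $m\ge2$ | $\mathbb P^{2m-1}$ | any projective subspace |
| $(B_m,\alpha_m)$, $m\ge3$ | the spinor variety of $SO_{2m+2}$ | any shadow for $SO_{2m+2}$ |
| $(F_4,\alpha_4)$ | $F_4/P_4\subset\mathbb P^{25}$ | $X_D$, or any projective subspace contained in it |

**Theorem 2.** *Let $K$ be algebraically closed and $\mathfrak g$ simple. The nonempty intrinsic subspaces of $X$ are exactly the shadows and the $G$-translates of the varieties*
$$X_J\times Y\subset X_J\times X_D=X_{J\cup D},$$
*where $D$ is exceptional, $J$ is disjoint from and not adjacent to $D$, and $Y$ is as in the table.*

*For semisimple $\mathfrak g$ they are the products of such varieties. For arbitrary $K$ of characteristic $0$ they are the nonempty sets $Z(K)$, where $Z$ is a $K$-subvariety having this form over $\bar K$.*

In particular, only shadows occur in types $A$, $D$, $E$, $G_2$, and in full flag varieties of any type.

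The next theorem answers the question of [BL] under the hypotheses on the field made there.

**Theorem 3.** *Let $K$ be an infinite field in which $2$ and $(k-1)!$ are invertible. Let $X$ be the geometry of flags $0=\mathfrak f_0\subset\mathfrak f_1\subset\dots\subset\mathfrak f_k=K^n$ of fixed dimensions. Every nonempty intrinsic subspace of $X$ is standard, that is, a finite intersection of sets $\{\mathfrak f:\mathfrak f_j\subset\mathfrak e\subset\mathfrak f_{j+1}\}$.*

The last theorem removes the friendliness hypothesis from the statement on inner ideals in [BL, Theorem 5.6(2)].

**Theorem 4.** *Let $\mathfrak g$ be any 3-graded Lie algebra with an Euler operator, over a commutative ring in which $6$ is invertible. Let $I\subset\mathfrak g_1$ be any inner ideal and let $G_I=\langle\exp I,\exp\mathfrak g_{-1}\rangle$. Then $G_Io$ is an intrinsic subspace whose affine part is exactly $I$.*

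We first derive (I1)–(I3) from the definition. We then use the standard device of degenerating to a Borel-fixed point. The main work is to determine these fixed points and their deformations.

## 2. From intrinsic subspaces to higher inner ideals

**Proposition 2.1.** *Let $S\ni o$ be intrinsic and put $I=\varphi_1^{-1}(S)$. Then $S=Z_I(K)$, and $I$ is a higher inner ideal.*

*Proof.* When $go\in S$, put $I_g=\varphi_g^{-1}(S)$ and let $Z_g$ be the closure of $S\cap C_g$. Then $Z_g$ is irreducible and $Z_g(K)\cap C_g=S\cap C_g$. If $S\cap C_g\cap C_h$ is nonempty, it is dense in both $Z_g$ and $Z_h$, so $Z_g=Z_h$.

The cells $C_u$ with $u\in U(K)$ all contain $o$, and they cover $X$. Indeed, for $x\in X$ the set $\{g:x\in C_g\}$ is open, nonempty, and stable under right multiplication by the opposite parabolic subgroup. It therefore meets $U$, and hence $U(K)$. It follows that $S=Z_I(K)$.

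Comparing tangent spaces at $o$ gives $\varphi_1^{-1}(pS)=p\cdot I$ for $p\in P(K)$. Since $pS$ is intrinsic, it suffices to prove (I1)–(I3) for $I$ itself. Let
$$\Theta_x=1-\tfrac12\operatorname{ad}x+O(x^2)$$
be the left-trivialized differential of $\exp$ at $x\in\mathfrak n$.

*(I1).* In the chart $\varphi_1$, an element $y\in\mathfrak u$ induces the polynomial vector field
$$\xi_y(x)=\Theta_x^{-1}\pi\big(\operatorname{Ad}(\exp(-x))y\big).$$
Its linear part is $\xi_y^{(1)}(x)=-\pi[x,y]$. Its quadratic part is
$$\xi_y^{(2)}(x)=\tfrac12\pi[x,[x,y]]-\tfrac12[x,\pi[x,y]]=-\tfrac14\,x*_yx. \tag{1}$$
For $p=\exp(ty)$, the rational map $x\mapsto p^{-1}\cdot\varphi_1^{-1}(p\,\varphi_1(x))$ sends $I$ into $I$. Differentiating at $t=0$ shows that $\xi_y-\xi_y^{(1)}$ sends $I$ into $I$. Hence so does each homogeneous part of $\xi_y$ of degree at least $2$. Polarizing (1) gives (I1).

*(I2).* For $v\in I$, comparison of tangent spaces gives $I_{\exp(tv)}=\Theta_{tv}I$. This space satisfies (I1), because $\exp(-tv)S$ is intrinsic and contains $o$. Thus
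$$\Theta_{tv}^{-1}\big(\Theta_{tv}x*_y\Theta_{tv}z\big)\in I\qquad(x,z\in I).$$
Differentiating at $t=0$ gives (I2).

*(I3).* Since $I_{\exp v}$ is stable under $w\mapsto-w$, the set $\exp I$ is stable under $s\mapsto e^vs^{-1}e^v$. So $\log(e^ve^xe^v)\in I$ for $v,x\in I$. The part of bidegree $(2,1)$ in $(v,x)$ is $-\frac16[v,[v,x]]$. ∎

The conditions extend to $\bar K$, and $P(K)$ is dense in $P$. So a higher inner ideal remains one over $\bar K$.

**From now on $K$ is algebraically closed, unless stated otherwise.**

## 3. Shadows and two root computations

The spaces $\mathfrak p,\mathfrak n,\mathfrak u$ depend only on which nodes are marked. We may therefore assume that marked nodes have degree $1$; then $\mathfrak g_1$ generates $\mathfrak n$.

Let $\Phi$ be the root system, $\Phi_0$ the set of roots of degree $0$, and $N$ the set of roots of positive degree. Let $N_J\subset N$ consist of the roots supported on $J$, and let $\mathfrak n_J$ be the sum of their root spaces. Let $B\subset P$ be the Borel subgroup of the *negative* roots.

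**Lemma 3.1.** *An intrinsic subspace $Z$ of the flag variety $X_J$ of $M_J$ is intrinsic in $X$. In particular, shadows are intrinsic.*

*Proof.* Let $Q\supset B$ be the parabolic subgroup with Levi factor $M_J$. Its unipotent radical is normal in $Q$ and lies in $P$, so it acts trivially on $X_J=Qo$. Also $\varphi_1^{-1}(X_J)=\mathfrak n_J$, since $\exp(\mathfrak n_J)o$ is dense in $X_J$ and closed in $C_1$.

Let $go\in Z$. As $U\subset Q$, we can write $g=ql$ with $q\in Q$ and $l\in L$. If $m$ is the Levi component of $q$, then $mo=go$ and
$$\varphi_g^{-1}(Z)=l^{-1}\cdot\{w\in\mathfrak n_J: m\exp(w)o\in Z\}.$$
This is a linear subspace. ∎

Fix a Chevalley basis, put $f_\alpha=e_{-\alpha}$, and write $*_\gamma$ for $*_{f_\gamma}$. For $\alpha,\beta\in N$ we have
$$e_\alpha*_\alpha e_\beta=\ell_\alpha(\beta)\,e_\beta,\qquad \ell_\alpha(\alpha)=4.$$
For $\beta\neq\alpha$, let $\beta-a\alpha,\dots,\beta+b\alpha$ be the root string. Then $[e_\alpha,[f_\alpha,e_\beta]]=a(b+1)e_\beta$, so
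$$\ell_\alpha(\beta)=\begin{cases}\langle\beta,\alpha^\vee\rangle&\text{if }\deg\beta>\deg\alpha,\\ \langle\beta,\alpha^\vee\rangle+a(b+1)=2+(a-1)(b+2)&\text{if }\deg\beta\le\deg\alpha.\end{cases}\tag{2}$$

Call two roots a **special pair** if they are orthogonal and their sum is a root. This happens only in types $B$, $C$, $F_4$. The two roots are then short, and their sum and difference are long roots.

**Lemma 3.2.** *Let $\alpha,\beta\in N$ and $\nu\in\Phi_0$, and suppose that $\gamma=\alpha-\nu$ and $\delta=\beta+\nu$ are roots. If $e_\alpha*_\gamma e_\beta=0$, then $\deg\beta\le\deg\alpha$, the pair $\{\alpha,\beta\}$ is special, and $\gamma,\delta,\nu,\beta-\gamma$ are short roots.*

*Proof.* We have $\beta\ne\gamma$. Otherwise the product would be $\ell_\beta(\alpha)e_\alpha$, which is nonzero by (2) with $a\geq 1$. Put
$$u=[[e_\alpha,f_\gamma],e_\beta]\ne0,\qquad v=[[e_\beta,f_\gamma],e_\alpha],\qquad w=[[e_\alpha,e_\beta],f_\gamma]=u-v.$$
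The product is $u$ if $\deg\beta>\deg\alpha$, and $u+v$ otherwise. Hence $\deg\beta\le\deg\alpha$, $v=-u$ and $w=2u$. So the four roots $\alpha,\beta,-\gamma,-\delta$ have sum zero, and all their pairwise sums are roots. They satisfy
$$|\alpha+\beta|^2+|\alpha-\gamma|^2+|\beta-\gamma|^2=|\alpha|^2+|\beta|^2+|\gamma|^2+|\delta|^2 .$$

This is impossible if there is only one root length. Let the squared lengths be $1$ and $r>1$. A root that is the sum of two long roots is long, and one that is the sum of a long and a short root is short. Hence it is impossible that exactly three of the four roots are long. If one, two or four are long, the identity reads $3=r+3$, $r+2=2r+2$ or $3r=4r$, all of which are false.

So all four are short. The identity then forces $r=2$, with exactly one of $\alpha-\gamma$, $\beta-\gamma$, $\alpha+\beta$ long. The structure constants are $\pm2$ for special pairs and $\pm1$ otherwise. Thus the corresponding one of $u,v,w$ is $\pm2e_\delta$, and the other two are $\pm e_\delta$. Since $w=2u$, the long root is $\alpha+\beta$. ∎

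**Lemma 3.3.** *If $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$ is a sum of ideals, every higher inner ideal $I$ is a direct sum of higher inner ideals of $\mathfrak n'$ and $\mathfrak n''$.*

*Proof.* Let $I_1=I\cap\mathfrak n'$, and let $I_2$ be the projection of $I$ to $\mathfrak n'$. By (I1), $I_2*_yI_2\subset I_1$ for $y\in\mathfrak u'$. The flags $I_1\subset I_2$ of the given dimensions with this property form a projective $T$-variety, which has a fixed point. At a fixed point, the relation $e_\alpha*_\alpha e_\alpha=4e_\alpha$ forces the two spaces to coincide. So $\dim I_1=\dim I_2$ and $I$ splits. The defining conditions pass to the summands. ∎

## 4. Borel-fixed higher inner ideals

Let $\mathfrak g$ be simple. The higher inner ideals of a given dimension form a closed $P$-stable subvariety $\mathcal V$ of a Grassmannian of $\mathfrak n$. Throughout this section $I\in\mathcal V$ is fixed by $B$. So $I$ is the sum of the root spaces for some set $\Psi\subset N$.

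Recall that if $\beta\le\alpha$ are positive roots, one can pass from $\beta$ to $\alpha$ through roots by adding one simple root at a time. Hence
$$\alpha\in\Psi,\quad\beta\in N,\quad\beta\le\alpha\quad\Longrightarrow\quad\beta\in\Psi. \tag{3}$$
Let $J$ be the union of the supports of the roots in $\Psi$. By (3), the marked nodes of $J$ belong to $\Psi$.

A **derivation** is a linear map $\phi:I\to\mathfrak n/I$ such that
$$\phi(x*_yz)=\phi(x)*_yz+x*_y\phi(z)\qquad(x,z\in I,\ y\in\mathfrak u).$$
By (I1), every element of the Zariski tangent space $T_I\mathcal V$ is a derivation. By (I2), so is $\operatorname{ad}e_\mu$ for $\mu\in\Psi$.

**Lemma 4.1.** *Let $\phi$ be a derivation of $T$-weight $\mu$, and let $\phi(e_\alpha)\neq0$. Then $\mu$ is a positive root, and either $\mu\in\Phi_0$ or $\{\alpha,\mu\}$ is special. Moreover,*
$$\ell_\beta(\alpha)=\ell_\beta(\alpha+\mu)\quad\text{for all }\beta\in\Psi\text{ with }\phi(e_\beta)=0. \tag{4}$$

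*Proof.* We have $\lambda=\alpha+\mu\in N\setminus\Psi$. Applying $\phi$ to $e_\alpha*_\alpha e_\alpha=4e_\alpha$ gives $\ell_\alpha(\lambda)=2$.

If $\deg\mu\le0$, then $a=1$ in (2), so $\mu$ is a root. It is positive by (3), and so has degree $0$. If $\deg\mu>0$, then $\langle\lambda,\alpha^\vee\rangle=2$, so $\mu$ is a root orthogonal to $\alpha$.

For (4), apply $\phi$ to $e_\beta*_\beta e_\alpha$. ∎

Call $\nu\in J$ **good** if $\beta\in\Psi$ and $\beta+\nu\in\Phi$ imply $\beta+\nu\in\Psi$.

A **defect** is a special pair $(\alpha,\mu)$ of roots of degree $1$, with $\alpha\in\Psi$, such that some derivation of weight $\mu$ is nonzero on $e_\alpha$. For example, by (I2), a special pair of degree-one roots of $\Psi$ whose sum is not in $\Psi$ is a defect.

**Lemma 4.2.** *Suppose that $\nu\in J$ is not good. Then $\nu$ is short, and there is a defect supported on the component of $J$ containing $\nu$. If $\nu$ is unmarked, some long root of $\Phi_0$ is not orthogonal to $\nu$.*

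*Proof.* Take $\beta\in\Psi$ with $\beta+\nu\in N\setminus\Psi$.

Suppose that $\nu$ is marked, so that $\nu\in\Psi$. Lemma 4.1, applied to $\operatorname{ad}e_\nu$, shows that $\{\beta,\nu\}$ is special. If $\deg\beta>1$, then $\beta-\nu\in\Psi$, and (I3) gives $\beta+\nu\in\Psi$. So $\deg\beta=1$, and $(\beta,\nu)$ is a defect.

Suppose that $\nu$ is unmarked. It lies in the support of a root of $\Psi$. In that support take a shortest path from $\nu$ to a marked node, and let $\alpha$ be the sum of its nodes. Then $\alpha\in\Psi$, $\deg\alpha=1$, and $\alpha-\nu$ is a root. The product $e_\alpha*_{\alpha-\nu}e_\beta$ lies in $I$ and has weight $\beta+\nu$, so it vanishes.

By Lemma 3.2, $\deg\beta=1$, the pair $\{\alpha,\beta\}$ is special, and $\nu$, $\alpha-\nu$, $\beta+\nu$ are short. Hence $(\nu,\alpha-\beta)>0$, and $\alpha-\beta$ is a long root of $\Phi_0$. Finally $\alpha+\beta\ge\beta+\nu$, so $\alpha+\beta\notin\Psi$ and $(\alpha,\beta)$ is a defect. ∎

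**Lemma 4.3.** *Let $(\alpha,\mu)$ be a defect and put $\lambda=\alpha+\mu$. The component $D$ of $J\cup\operatorname{supp}\lambda$ containing $\operatorname{supp}\lambda$ is exceptional.*

*Proof.* Let $\phi$ be a derivation as in the definition of a defect. For every $\beta\in\Psi$ of degree $1$ we claim:

- (a) $(\mu,\beta)\ge0$;
- (b) $(\mu,\beta)=0$ if $\alpha-\beta$ is not a root;
- (c) $(\mu,\beta)>0$ if $\beta$ is long and $\alpha-\beta$ is a root.

If $\phi(e_\beta)\ne0$, then $\beta$ is short and orthogonal to $\mu$ by Lemma 4.1. Otherwise (2) and (4) give $\langle\mu,\beta^\vee\rangle=a(b+1)$, where $a,b$ refer to the $\beta$-string through $\alpha$. The claim follows in both cases.

The root $\kappa=\mu-\alpha$ is long and has degree $0$. So $\alpha$ and $\mu$ involve the same marked node $\sigma$, and this is the only marked node in $\operatorname{supp}\lambda$.

*Step 1: $\sigma$ is short.* Suppose that it is long. Let $\alpha'$ be a conjugate of $\alpha$ of minimal height under the Weyl group of $\Phi_0$. Since $\alpha'$ is short, $\alpha'>\sigma$. So $\alpha'-\nu$ is a root for some unmarked simple root $\nu$. By minimality $(\alpha',\nu)\le0$. Comparing lengths shows that $\{\alpha',\nu\}$ is special.

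Conjugating back, we find $\theta\in\Phi_0$ such that $\alpha\pm\theta$ are long roots. The product $e_\alpha*_{\alpha\mp\theta}e_\alpha$ is a nonzero multiple of $e_{\alpha\pm\theta}$, so both roots are in $\Psi$. By (c), $(\mu,\alpha\pm\theta)>0$ for both signs. This contradicts $(\mu,\alpha)=0$.

Now draw the Dynkin diagram as a path with the long nodes on the left. The support of a long root contains a long node. So $\operatorname{supp}\lambda$ contains the double bond, and every long root of $\Phi_0$ is supported strictly to the left of $\sigma$.

*Step 2: $\sigma$ is the right end of $D$.* Suppose that its right neighbour $\tau$ lies in $D$. Since $\lambda=2\alpha+\kappa$ and $\tau\notin\operatorname{supp}\kappa$, we have $\tau\in J$. If $\tau$ is marked, then $\tau\in\Psi$ and $(\mu,\tau)<0$, contrary to (a).

Let $\tau$ be unmarked, and let $J_\tau$ be its component in the set of unmarked nodes of $J$. The nodes of $J_\tau$ are orthogonal to all long roots of $\Phi_0$, so they are good by Lemma 4.2. Hence $I$ is stable under the semisimple subalgebra with simple roots $J_\tau$.

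This subalgebra has a root $\theta$ with $(\alpha,\theta)<0$. If $\tau\notin\operatorname{supp}\alpha$, take $\theta=\tau$. Otherwise let $\tau_1,\dots,\tau_t$ be the nodes of $\operatorname{supp}\alpha$ to the right of $\sigma$, with coefficients $n_1,\dots,n_t$ in $\alpha$, and take $\theta=-\sum\tau_i$. Then $\langle\alpha,\theta^\vee\rangle=1-n_1-n_t<0$.

Now $\alpha+\theta\in\Psi$, and
$$(\mu,\alpha+\theta)=(\mu,\theta)=(\alpha,\theta)<0,$$
contrary to (a).

*Step 3: $D$ has no other marked node.* Any other marked node lies to the left of $\operatorname{supp}\lambda$. Take the nearest one. Let $\beta$ be the sum of the nodes from it up to the left neighbour of $\operatorname{supp}\lambda$. These nodes are long and lie in $J$, so they are good. Thus $\beta$ is a long root of degree $1$ in $\Psi$.

By (b), $(\mu,\beta)=0$. So the leftmost node of $\operatorname{supp}\lambda$ occurs in $\alpha$ but not in $\mu$. Hence $(\alpha,\beta)<0$ and $\kappa$ is a negative root. Then $\beta+2\alpha$ is a root, and it lies in $\Psi$ by (I3). But $\lambda\le\beta+2\alpha$ and $\lambda\notin\Psi$, contrary to (3). ∎

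**Corollary 4.4.** *If a component $J_1$ of $J$ is not exceptional, then $N_{J_1}\subset\Psi$.*

*Proof.* By Lemmas 4.2 and 4.3, all nodes of $J_1$ are good. Every root of $N_{J_1}$ is reached from a marked node of $J_1$ by adding such nodes. ∎

Write $\mathfrak g_0\cdot I\subset T_I\mathcal V$ for the space of tangent vectors induced by $\mathfrak g_0$.

**Lemma 4.5.** *Let $\phi\in T_I\mathcal V$ have weight $\mu$, and suppose that $\phi\notin\mathfrak g_0\cdot I$. Then the component $D$ of $J\cup\operatorname{supp}\mu$ containing $\operatorname{supp}\mu$ is exceptional.*

*Proof.* By Lemma 4.1, $\mu$ is a positive root.

**Case 1: $\deg\mu>0$.** Take any $\alpha$ with $\phi(e_\alpha)\neq0$, and put $\lambda=\alpha+\mu$. The pair $\{\alpha,\mu\}$ is special. By Lemma 4.3 it suffices to show that $\deg\alpha=\deg\mu=1$.

Since $T_I\mathcal V$ is a $B$-module, for each positive root $\eta$ it contains
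$$f_\eta\phi:\ x\mapsto\pi[f_\eta,\phi(x)]-\phi(\pi[f_\eta,x]).$$

We first show that $\deg\alpha=\deg\mu$. If $\mu\in\Psi$ and the degrees differ, then one of $\pm(\mu-\alpha)$ is in $\Psi$, and (I3) gives the contradiction $\lambda\in\Psi$. If $\mu\notin\Psi$, then $(f_\alpha\phi)(e_\alpha)\ne0$. The weight $\mu-\alpha$ of $f_\alpha\phi$ is long, so it has degree $0$ by Lemma 4.1.

It follows that $\phi(e_\beta)=0$ for all $\beta\in\Psi$ with $\deg\beta<\deg\mu$. By (2) and (4), all these $\beta$ are orthogonal to $\mu$.

Suppose that $\deg\mu\ge2$. Then $\mu$ is a sum of two roots in $N$. They cannot both be orthogonal to $\mu$, so (3) shows that $\mu\notin\Psi$. Write also $\alpha=\beta+\eta$ with $\beta,\eta\in N$. As $(\alpha,\lambda)>0$, we may assume that $(\eta,\lambda)>0$. Then $\lambda-\eta=\mu+\beta$ is a root outside $\Psi$, and $\phi(e_\beta)=0$. So $(f_\eta\phi)(e_\alpha)\neq0$.

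The weight $\mu-\eta$ has positive degree smaller than $\deg\alpha$. This contradicts the equality of degrees proved above, applied to $f_\eta\phi$.

**Case 2: $\deg\mu=0$.** Let $A=\{\alpha\in\Psi:\alpha+\mu\in N\setminus\Psi\}$, and write $\phi(e_\alpha)=c_\alpha[e_\mu,e_\alpha]$ for $\alpha\in A$. By hypothesis the $c_\alpha$ are not all equal.

Take any $\alpha,\alpha'\in A$ with $c_\alpha\ne c_{\alpha'}$. Applying the derivation $\phi-c_{\alpha'}\operatorname{ad}e_\mu$ to $e_\alpha*_\alpha e_{\alpha'}\in Ke_{\alpha'}$ gives
$$e_{\alpha+\mu}*_\alpha e_{\alpha'}=0 .$$
By Lemma 3.2 and symmetry:

- $\deg\alpha=\deg\alpha'$;
- the pair $\{\alpha+\mu,\alpha'\}$ is special;
- $\alpha,\alpha',\mu,\alpha-\alpha'$ are short roots.

Every element of $A$ occurs in such a pair $\alpha,\alpha'$, so $A$ consists of short roots.

The long root $\alpha+\mu-\alpha'\in\Phi_0$ is not orthogonal to $\mu$. So both nodes of the double bond are unmarked, and $\mu$ lies in the component of $\Phi_0$ containing them. The diagram $D$ contains the supports of $\alpha,\alpha',\mu$, and hence contains the double bond and a marked node.

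The roots $\alpha,\alpha'$ span an $A_2$ of short roots. So they are supported on one component $J_1$ of $J$, which has at least two short nodes. The type of $\mathfrak g$ is therefore $C_n$ or $F_4$. Assume that $D$ is not exceptional.

*Type $C_n$.* A short root has exactly one positive special partner. So $\alpha$ and $\alpha'$ determine each other, which forces $A=\{\alpha,\alpha'\}$.

Let $\alpha_r$ be the last marked node. Then $\mu=\varepsilon_j\pm\varepsilon_l$ with $r<j<l$, and $\alpha=\varepsilon_i+\eta$ with $i\le r$ and $\eta\in\{-\varepsilon_j,\mp\varepsilon_l\}$. Thus $\alpha_r\in J_1$. Since $D$ is not exceptional, $\alpha_{r-1}\in J_1$. So $J_1$ is not exceptional, and $N_{J_1}\subset\Psi$ by Corollary 4.4.

As $\alpha+\mu\notin\Psi$, we have $\operatorname{supp}\mu\not\subset J_1$. It follows that $\varepsilon_{r-1}+\eta$ and $\varepsilon_r+\eta$ both lie in $A$, so they are $\alpha$ and $\alpha'$ in some order. But then $\alpha+\mu+\alpha'$ is not a root, a contradiction.

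*Type $F_4$.* Here $\alpha_2,\alpha_3$ are unmarked, $\alpha_3,\alpha_4\in J$, and $\alpha_2\in D$. Since $D$ is not exceptional, $\alpha_1$ is marked and lies in $J$. If $\alpha_2\in J$, Corollary 4.4 gives $\Psi=N$, so $A$ is empty. Otherwise $\alpha_2\in\operatorname{supp}\mu$, and the long root $\alpha_1$ belongs to $A$. Both cases are contradictions. ∎

## 5. Reduction to the exceptional diagrams

**Proposition 5.1.** *Let $\mathfrak g$ be simple. Every higher inner ideal $I$ is $P$-conjugate to one of the form $\mathfrak n_{J'}\oplus I'$. Here $D$ is empty or exceptional, $J'$ is disjoint from and not adjacent to $D$, and $I'\subset\mathfrak n_D$ is a higher inner ideal for the diagram $D$.*

*Proof.* By Borel's fixed point theorem, the closure of $P\cdot I$ contains a $B$-fixed point $I_0\in\mathcal V$. We use the notation of Section 4 for $I_0$.

All exceptional subdiagrams of $\Delta$ end at the marked short node nearest the double bond, so they are nested. Let $D$ be the largest one that is a component of $J$ or arises in Lemma 4.5. Put $D=\emptyset$ if there is none.

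Then $J'=J\setminus D$ is not adjacent to $D$, and Corollary 4.4 gives
$$N_{J'}\subset\Psi\subset N_{J'}\cup N_D.$$
Let $T'$ be the identity component of $\bigcap_{\alpha\in D}\ker\alpha\subset T$. By Lemma 4.5, $T'$ acts trivially on $T_{I_0}\mathcal V/(\mathfrak g_0\cdot I_0)$.

Let $I_0^c$ be the sum of the root spaces for $N\setminus\Psi$. Taking graphs identifies $H=\operatorname{Hom}(I_0,I_0^c)$, $T$-equivariantly, with an open neighbourhood of $I_0$ in the Grassmannian. Choose a $T$-stable linear complement $R$ to $\mathfrak g_0\cdot I_0$ in $H$.

The torus $T'$ acts trivially on the tangent space of $\mathcal V\cap R$ at $0$. It therefore acts trivially on all quotients $\mathfrak m^j/\mathfrak m^{j+1}$ of the local ring there, and by complete reducibility on the local ring itself. So $0$ has a neighbourhood $R'$ in $R$ such that $T'$ fixes $\mathcal V\cap R'$ pointwise.

The action map from $L\times R'$ to the Grassmannian has surjective differential at $(1,0)$. Its image therefore contains a neighbourhood of $I_0$, and so meets $P\cdot I$. Thus, after conjugation by $P$, the space $I$ is the graph of a $T'$-equivariant map $F:I_0\to I_0^c$.

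For $\alpha\in\Psi$, the vector $F(e_\alpha)$ involves only roots $\beta\in N\setminus\Psi$ with $\beta-\alpha\in\mathbb ZD$. If $\alpha\in N_D$, these roots lie in $N_D$. If $\alpha\in N_{J'}$, there are no such roots, because supports of roots are connected. Hence $I=\mathfrak n_{J'}\oplus I'$ with $I'=I\cap\mathfrak n_D$.

The group $P\cap M_D$ preserves $\mathfrak n_D$, and (I1)–(I3) restrict to the subalgebra with diagram $D$. So $I'$ is a higher inner ideal for that subalgebra. ∎

## 6. The exceptional geometries, and proof of Theorems 1 and 2

**Proposition 6.1.** *Let $\Delta=D$ be exceptional. Every variety $Y$ in the table is intrinsic. For every higher inner ideal $I$, the variety $Z_I$ is in the table.*

*Proof.* **Type $(C_m,\alpha_1)$.** The symplectic space is graded as $Kv_0\oplus W\oplus Kv_2$, with $o=[v_0]$. For $x\in\mathfrak n$ we have $x^2v_0\in Kv_2$ and
$$\omega(x^2v_0,v_0)=-\omega(xv_0,xv_0)=0.$$
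So $\exp(x)v_0=v_0+xv_0$. The charts are thus ordinary affine charts of projective space, and both assertions follow.

**Type $(B_m,\alpha_m)$.** Write
$$\hat{\mathfrak g}=\mathfrak{so}_{2m+2}=\Lambda^2(W\oplus Ke\oplus W^*\oplus Kf),$$
where $W,W^*$ are dual isotropic spaces and $e,f$ is a hyperbolic pair orthogonal to them. This algebra is 3-graded, with $\hat{\mathfrak n}=\Lambda^2(W\oplus Ke)$ and $\hat{\mathfrak u}=\Lambda^2(W^*\oplus Kf)$.

The subalgebra $\mathfrak g=\Lambda^2(W\oplus W^*\oplus K(e+f))$ gives the classical identification of the two spinor varieties. The elements of $\mathfrak n$ are $x=b+a\wedge(e+f)$ with $b\in\Lambda^2W$ and $a\in W$. Put $\hat x=b+a\wedge e$. Then $x\mapsto\hat x$ is a linear isomorphism $\mathfrak n\to\hat{\mathfrak n}$.

The difference $x-\hat x=a\wedge f$ lies in $\hat{\mathfrak g}_0$ and commutes with $\hat x$. So $\exp(x)o=\exp(\hat x)o$. Every chart for $\mathfrak g$ is therefore a chart for $\hat{\mathfrak g}$, and shadows for $\hat{\mathfrak g}$ are intrinsic.

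Likewise, each $y\in\mathfrak u$ differs from an element $\hat y\in\hat{\mathfrak u}$ by an element of $\hat{\mathfrak g}_0$, and $y\mapsto\hat y$ is bijective. Since $\hat{\mathfrak g}_0$ acts linearly in the chart, (1) identifies $*_y$ with $*_{\hat y}$. So a higher inner ideal of $\mathfrak n$ is an inner ideal of $\hat{\mathfrak n}$. The diagram of $\hat{\mathfrak g}$ has no exceptional subdiagram. By Proposition 5.1 for $\hat{\mathfrak g}$, the variety $Z_I$ is a shadow for $\hat{\mathfrak g}$.

**Type $(F_4,\alpha_4)$.** In Bourbaki's coordinates, the degree of a root is twice its first coordinate. The derived group of $L$ is $\mathrm{Spin}_7$. The spaces $\mathfrak g_{\pm1}$ are its 8-dimensional spin module, and $\mathfrak g_2$ is its 7-dimensional module. We use the following standard facts (see [Ig] for the spinor orbits).

- Both $\mathfrak g_1$ and $\mathfrak g_2$ carry invariant nondegenerate quadratic forms. In each, the nonzero isotropic vectors form one $L$-orbit and the non-isotropic vectors form another.
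- $S^2\mathfrak g_1$ is the sum of irreducible modules of dimensions $1$ and $35$.
- The bracket $\mathfrak g_2\times\mathfrak g_{-1}\to\mathfrak g_1$ is Clifford multiplication. So for $x_2\neq0$, the space $[x_2,\mathfrak g_{-1}]$ has dimension $4$ if $x_2$ is isotropic and $8$ otherwise.

*Projective subspaces are intrinsic.* Let $V=V_0\oplus\dots\oplus V_4$ be the graded 26-dimensional module, with $V_0=Kv_0$ and $o=[v_0]$. Choose a $\mathrm{Spin}_7$-equivariant, degree-preserving linear map $\Lambda:V\to\mathfrak n$ with $\Lambda(xv_0)=x$ for $x\in\mathfrak n$.

The equivariant quadratic map $\mathfrak g_1\to\mathfrak g_2$, $x_1\mapsto\Lambda(x_1^2v_0)$, vanishes by the second fact. Hence
$$\Lambda(\exp(x)v_0)=x\qquad(x\in\mathfrak n).$$
The cell $C_1$ consists of the points of $X$ with nonzero $V_0$-component. So if $o\in\mathbb P(W)\subset X$, then $\varphi_1^{-1}(\mathbb P(W))=\Lambda(W)$ is linear. By translation, every projective subspace contained in $X$ is intrinsic.

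*There are no others.* Let $\Gamma$ be the union of all higher inner ideals $I\ne\mathfrak n$. It is a $P$-stable cone, and it is closed because the varieties $\mathcal V$ are projective.

We claim that $\Gamma\cap\mathfrak g_1$ consists of isotropic vectors. Otherwise some higher inner ideal $I\neq\mathfrak n$ contains
$$x=e_\beta+e_\gamma,\qquad\beta=\tfrac12(1,1,1,1),\quad\gamma=\tfrac12(1,-1,-1,-1).$$
The elements $x$ and $2(f_\beta+f_\gamma)$ belong to an $\mathfrak{sl}_2$-triple whose semisimple element acts on $\mathfrak g_j$ by $2j$. So $(\operatorname{ad}x)^2\mathfrak g_{-1}=\mathfrak g_1$, and (I1) gives $\mathfrak g_1\subset I$.

Since $\ell_\beta(\beta+\gamma)=1$, condition (I2) for $e_\gamma$ and $e_\beta*_\beta e_\beta$ gives $2[e_\gamma,e_\beta]\in I$. The same holds for every $L$-translate of $I$. As $\mathfrak g_2$ is irreducible, $I=\mathfrak n$. This proves the claim.

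Now let $0\neq x=x_1+x_2\in\Gamma$. Apply $\exp\mathfrak g_{-1}$, then the grading torus and scalars, and pass to the limit. This shows that $x_1+[\mathfrak g_{-1},x_2]\subset\Gamma\cap\mathfrak g_1$. The span of this affine space is therefore totally isotropic, and so has dimension at most $4$.

If $x_2\ne0$, it follows that $x_2$ is isotropic and $x_1\in[\mathfrak g_{-1},x_2]$, so $x$ is $P$-conjugate to $x_2$. If $x_2=0$, then $x_1$ is isotropic. In all cases $x$ is $P$-conjugate to $e_{\varepsilon_1+\varepsilon_2}$ or $e_\beta$.

The vector $v_0$ has weight $-\varepsilon_1$, so the squares of these two root vectors kill it. Hence $x$ is tangent at $o$ to a projective line contained in $X$. That line is intrinsic, so it contains $\exp(Kx)o$. Since $x$ is nilpotent, this forces $x^2v_0=0$.

Thus for every higher inner ideal $I\ne\mathfrak n$ we have $\exp(I)v_0=v_0+Iv_0$, and $Z_I$ is a projective subspace. ∎

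**Proof of Theorems 1 and 2.** Let $K$ first be algebraically closed. Products of intrinsic subspaces are intrinsic in a product of flag varieties. So all varieties listed in Theorem 2 are intrinsic, by Proposition 6.1 and Lemma 3.1.

Let $I$ be a higher inner ideal. By Lemma 3.3 and Propositions 5.1 and 6.1, $I$ is the tangent space at $o$ of a listed variety $Z$. Proposition 2.1, applied to $Z$, gives $Z=Z_I$. Conversely, by Proposition 2.1, every intrinsic subspace through $o$ is $Z_I$ for a higher inner ideal $I$. This proves both theorems in this case.

Let $K$ now be any field of characteristic $0$. If $Z$ is a $K$-subvariety and $Z(\bar K)$ is intrinsic, then $Z(K)$ is intrinsic. This applies to $Z_I$ for every higher inner ideal $I$, and clearly $\varphi_1^{-1}(Z_I(K))=I$. Proposition 2.1 gives the converse. Finally, $G(K)$ is transitive on $X(K)$ because the cells $C_u$ cover $X$. So every nonempty intrinsic subspace has a translate through $o$. ∎

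The exceptional cases do give subspaces that are not shadows. Every exceptional diagram contains one of type $(C_m,\alpha_1)$, and the highest root space of the latter is tangent to an intrinsic line. This root has degree $2$, whereas every one-dimensional shadow through $o$ is tangent to $\mathfrak g_1$.

## 7. Proof of Theorem 3

Take $G=GL_n$ and the truncated exponential, as in [BL, 3.4–3.5]. We check that Sections 2–5 apply in characteristic $p>0$, where $p\ge\max(3,k)$.

Proposition 2.1 holds with the same proof; if $p=3$, then $k\le3$ and (I3) is vacuous. Lemma 3.1 and the geometric argument in Proposition 5.1 do not depend on the characteristic. All structure constants are $\pm1$, so the proof of Lemma 3.2 needs only $2\neq0$. There are no special pairs.

It remains to check the equation $\ell_\alpha(\lambda)=2$ in Lemma 4.1, which now holds only modulo $p$. In type $A$ we have $\ell_\alpha(\lambda)\in\{-1,0,1,2\}$. So the only new solutions have $p=3$ and $\alpha+\lambda\in\Phi$. Then $k=3$ and $\deg\alpha=\deg\lambda=1$. The derivations $\operatorname{ad}e_\mu$ with $\mu\in\Psi$ raise degrees, so they are not affected.

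To exclude such tangent vectors when $p=k=3$, add one closed condition to the definition of $\mathcal V$: the cubic part $\xi_y^{(3)}$ maps each $P$-translate of $I$ into itself. The proof of Proposition 2.1 shows that intrinsic subspaces satisfy it. For $x\in\mathfrak g_1$ and $y\in\mathfrak g_{-1}$, matrix multiplication gives
$$\xi_y^{(3)}(x)=\tfrac14(xyx^2-x^2yx).$$
With $\epsilon^2=0$, this yields
$$\xi^{(3)}_{f_\alpha}(e_\alpha+\epsilon e_\lambda)=\pm\tfrac14\epsilon\,e_{\alpha+\lambda}.$$
A tangent vector with $\phi(e_\alpha)=e_\lambda$ would therefore force $\alpha+\lambda\in\Psi$. This contradicts (3), since $\lambda\notin\Psi$. So Lemma 4.1 holds for all the derivations that we use.

Proposition 5.1 thus holds with $D=\emptyset$. Every nonempty intrinsic subspace is therefore $Z(K)$, where $Z$ is a shadow over $\bar K$ in which $Z(K)$ is dense. In type $A$, a shadow is defined by conditions $\mathfrak a_j\subset\mathfrak f_j\subset\mathfrak b_j$. We may take $\mathfrak a_j$ and $\mathfrak b_j$ to be the intersection and the sum of the spaces $\mathfrak f_j$ for $\mathfrak f\in Z(K)$. These subspaces are defined over $K$, so $Z(K)$ is standard. ∎

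## 8. Proof of Theorem 4

Let $\mathbb K$ be the base ring, $E$ the Euler operator, and $G=\langle\exp\mathfrak g_1,\exp\mathfrak g_{-1}\rangle$. By [BN], the stabilizer of $o$ in $G$ is $\exp(\mathfrak g_{-1})H$, where $H$ is the subgroup preserving the grading. The charts are again the maps $\varphi_g$.

Let $\mathfrak z\subset\mathfrak g_0$ be the centre of $\mathfrak g$, and put
$$\mathfrak r=\mathbb KE+\mathfrak z+\mathfrak g_{-1},\qquad \mathfrak q=I\oplus\{a\in\mathfrak g_0:[a,I]\subset I\}\oplus\mathfrak g_{-1}.$$
The stabilizer of $o$ preserves $\mathfrak r$. The space $\mathfrak q$, which appears in [BL, (5.1)], is a subalgebra because $I$ is inner. It contains $\mathfrak r$ and is stable under $G_I$.

Suppose that $go=\exp(v)o$ with $g\in G_I$ and $v\in\mathfrak g_1$. Then
$$E-v=\exp(v)E\in\exp(v)\mathfrak r=g\mathfrak r\subset\mathfrak q,$$
so $v\in I$. Hence $\varphi_1^{-1}(G_Io)=I$.

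Any $g\in G$ with $go\in G_Io$ has the form $g'h$ with $g'\in G_I$ and $h\in H$. Then $\varphi_g^{-1}(G_Io)=h^{-1}I$, which is linear. ∎

**Remark.** In this generality the converse needs an extra hypothesis, although the arXiv version of [BL, Theorem 5.6(1)] states none. Take $\mathbb K=\mathbb Q$, $R=\mathbb Q[t]$ and $\mathfrak g=\mathfrak{sl}_2(R)$, whose geometry is the projective line over $R$. Let $S=\{R(x,1):x\in\mathbb Qt\}$.

If $R(a,b)$ is complementary to two distinct points $R(x,1)$ and $R(x',1)$ of $S$, then $b(x-x')\in\mathbb Q$, so $b=0$. Thus only the standard chart contains two points of $S$, and $S$ is intrinsic. Its affine part $\mathbb Qt$ is not an inner ideal. We have not used that statement: Proposition 2.1 proves the converse directly in our setting.
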